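\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm,braket,dsfont}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\I}{\mathds{1}}
\newcommand{\C}{\mathcal{C}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Deterministic Entanglement Swapping with General Measurements and Any Number of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A swapping measurement is universally LU-deterministic if, for all pure input links, its outcomes leave the users with one state up to local unitaries. Such measurements have been characterized for two links of equal dimension, measured in a basis of full Schmidt rank. We treat arbitrary POVMs on any number of links of any dimensions. Determinism holds either for all inputs or for almost none, and the outputs that can be produced universally are exactly the locally filtered positive operators with unit diagonal. For two links we classify all deterministic rank-one measurements, and show that an outcome-independent entanglement entropy on any open set of inputs already forces their structure. Optimal measurements on $n$ qubits, and GHZ measurements on $n\geq3$ qudits, are universally LU-deterministic if and only if their vectors are unbiased and differ by local phases. Under partial dephasing, this condition is necessary and sufficient for every rank-one measurement that entangles all users. Finally, we prove that for every $d\geq4$ no choice of optimal measurements makes a swapping chain order independent.
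\end{abstract}

\maketitle

\section{Introduction}

Shared entanglement underlies quantum cryptography, distributed computation and networked sensing~\cite{Horodecki,Wehner}. Distant users obtain it from short links that are joined by entanglement swapping~\cite{Zukowski}, and a node holding several links can entangle many users in one step~\cite{Bose}. When the links are only partially entangled, the state delivered to the users generally depends on the result of the node's measurement. The network must then keep track of many inequivalent branches, or throw some of them away.

It is therefore useful to know which fixed measurements deliver the same state in every branch, up to local unitaries (LU), whatever the Schmidt coefficients of the links. Following Ref.~\cite{AKAZ}, we call such measurements \emph{universally LU-deterministic}.

Examples for two links were given by Gour and Sanders~\cite{GourSanders,Gour05} and by Perseguers et al.~\cite{Perseguers}. Meng et al.\ turned the Fourier construction into a series rule for networks. They proved that it is associative in dimension $d\leq3$ and noted that counterexamples exist beyond~\cite{Meng}; see also Ref.~\cite{He} on the ordering of network operations. The closest work is that of Alimuddin, Kim, Ac\'in and Zambrano~\cite{AKAZ}. For two links of equal dimension and an orthonormal basis of full Schmidt rank, they showed that universal LU-determinism holds exactly when the coefficient matrices have entries of constant modulus and agree up to row phases, column phases and complex conjugation. Their argument starts from the determinant of the output matrix. It thus does not reach singular or rectangular matrices, mixed outputs, or multipartite swaps, which they left open. Multipartite bases of LU-equivalent vectors have been studied in their own right~\cite{KK,Pimpel,Pauwels}. These bases are deterministic at one input, that of maximally entangled links.

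In this work, we replace the determinant by a divisibility argument that applies to every positive operator-valued measure (POVM) on any number of links. It gives a normal form for universally LU-deterministic measurements and determines all outputs that they can produce (Theorem~\ref{thm:normal}). For two links, it extends the characterization of Ref.~\cite{AKAZ} to all rank-one POVMs, Schmidt ranks and dimensions. The hypothesis is also much weaker: one entropy has to be outcome independent on a set of inputs of positive measure (Theorem~\ref{thm:two}).

We then consider optimal measurements on more links. Here the freedom of complex conjugation is lost. We classify the optimal universally LU-deterministic POVMs on $n$ qubits for every polynomial entanglement measure, and the deterministic Greenberger--Horne--Zeilinger (GHZ) measurements in every dimension (Theorem~\ref{thm:multi} and Corollary~\ref{cor:opt}).

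Finally, we sharpen the known results on noise and on chains. For dephased links we obtain a necessary and sufficient condition, valid for all numbers of links and all dimensions (Theorem~\ref{thm:noise}). We show that the sufficient condition of Ref.~\cite{AKAZ} for depolarizing noise is also necessary. We prove that order independence fails for all complex Hadamard measurements in all dimensions $d\geq4$ (Theorem~\ref{thm:order}), and we determine when the nodes of a chain can measure simultaneously (Theorem~\ref{thm:simul}).

\section{Framework}

A node shares one link with each of $n\geq2$ users. Link $a$ has local dimension $d_a\geq2$, and $N=\prod_ad_a$. As in Ref.~\cite{AKAZ}, each link is first rotated into its Schmidt basis,
\begin{equation}
\ket{\psi_a}=\sum_{j=0}^{d_a-1}\sqrt{x_{a,j}}\,\ket{jj}.
\end{equation}
An \emph{input} is a list $x=(x_1,\dots,x_n)$ of probability vectors. It is \emph{positive} if no $x_{a,j}$ vanishes. Sets of inputs carry the Lebesgue measure. We write $X_a=\diag(x_a)$, $A_a=X_a^{1/2}$, $X=\bigotimes_aX_a$ and $A=\bigotimes_aA_a$. A subscript $S$ restricts such a product to a set $S$ of users.

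The node measures a POVM with finitely many nonzero effects $M_i^T$, where $M_i\geq0$ and $\sum_iM_i=\I$. The transpose is included so that outcome $i$ leaves the users in the state
\begin{equation}\label{eq:out}
\rho_i(x)=\frac{AM_iA}{p_i(x)},\qquad p_i(x)=\tr(XM_i).
\end{equation}
The measurement has \emph{rank one} if $M_i=\proj{E_i}$ for all $i$. For $n=2$ we identify $\ket{E_i}$ with its $d_1\times d_2$ coefficient matrix $E_i$. The unnormalized output then has coefficient matrix $A_1E_iA_2$.

\begin{definition}[LU-determinism]
A measurement is \emph{LU-deterministic at} $x$ if the states $\rho_i(x)$ with $p_i(x)>0$ are LU-equivalent. It is \emph{universally LU-deterministic} if this holds at every input.
\end{definition}

User $a$ is \emph{active} in outcome $i$ if the marginal of $M_i$ on $a$ has rank at least two. Otherwise $M_i$ has a factor $\proj{v}$ on $a$, and this user receives a pure state, uncorrelated with the others. A nonzero vector is \emph{unbiased} if its amplitudes in the computational basis have equal moduli.

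\begin{definition}[Phase-orbit measurement]
A \emph{phase-orbit measurement} is a rank-one POVM with
\begin{equation}\label{eq:orbit}
\ket{E_i}=c_i\,(D_{i,1}\otimes\dots\otimes D_{i,n})\ket{W},
\end{equation}
where $c_i>0$, the $D_{i,a}$ are diagonal unitaries, and all amplitudes $W(z)$ have modulus one.
\end{definition}

Such a measurement consists of one diagonal phase gate followed by a measurement onto unbiased product vectors. It is universally LU-deterministic because the $D_{i,a}$ commute with $A$.

\section{Main results}

\subsection{Universal LU-determinism}

Our first result makes no assumption on the measurement.

\begin{theorem}[Normal form]\label{thm:normal}
Let $\{M_i\}$ be any POVM on $n$ links.

(a) Either it is universally LU-deterministic, or the inputs at which it is LU-deterministic have measure zero.

(b) In the first case all outcomes have the same set $S$ of active users, and
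\begin{equation}
M_i=c_i\,C_i\otimes\bigotimes_{a\notin S}\proj{v_{i,a}},
\end{equation}
where $c_i>0$ and $C_i\geq0$ has all diagonal entries equal to one. The active users receive $A_SC_1A_S$, up to local unitaries.

(c) Conversely, for every $C\geq0$ with unit diagonal, some universally LU-deterministic POVM has output $ACA$.
\end{theorem}

The proof is in Appendix~\ref{app:normal}. The idea behind (b) is that the purity of an active user is a rational function of $x$ in which no factor of $p_i$ involving that user can cancel completely. Equal purities therefore force the outcome probabilities to share these factors, and completeness of the POVM identifies them.

If all users are active, then $p_i=\tr M_i/N$, so the outcome carries no information on the input. The theorem also limits the kinds of entanglement that can be distributed. From maximally entangled links, the attainable pure states are exactly the unbiased vectors, up to local unitaries. For qubits these are the locally maximally entangleable states of Kruszy\'nska and Kraus~\cite{KK}. They include all graph states, but not the W state of $n\geq3$ qubits~\cite{KK,Qu}. Thus, although orthonormal bases of W states exist~\cite{Pimpel}, any measurement containing such a vector fails to be LU-deterministic for almost every input.

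\subsection{Two links}

A rank-one measurement made of product vectors is trivially deterministic. All other rank-one measurements on two links are covered by the next theorem.

\begin{theorem}[Two links]\label{thm:two}
Consider a rank-one POVM on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$ with at least one entangled vector. The following are equivalent.

(i) It is universally LU-deterministic.

(ii) For some $0<\alpha<\infty$, the R\'enyi-$\alpha$ entanglement entropy of the output is outcome independent on a set of inputs of positive measure.

(iii) There is a matrix $W$ with entries of modulus one such that, for each $i$,
\begin{equation}\label{eq:pc}
E_i=c_iD_iWD_i'\quad\text{or}\quad E_i=c_iD_iW^*D_i',
\end{equation}
with $c_i>0$ and diagonal unitaries $D_i,D_i'$.
\end{theorem}

Here $\alpha=1$ stands for the von Neumann entropy. The characterization of Ref.~\cite{AKAZ} is the equivalence of (i) and (iii) for $d_1=d_2$ and orthonormal, nonsingular $E_i$. Condition (ii) shows that nothing is gained by restricting the links to a small operating range, or by asking only for equal amounts of entanglement. The proof is in Appendix~\ref{app:two}.

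\subsection{Optimal multipartite measurements}

Let $f$ be a nonzero homogeneous polynomial of degree $m>0$ in the amplitudes that is invariant under $\prod_a\mathrm{SL}(d_a,\mathbb C)$. We call $\tau=|f|^{2/m}$, extended to mixed states by the convex roof, a \emph{polynomial measure}~\cite{VDD}. Its maximum on unit vectors is $\tau_{\max}$. Examples are the square root of the three-tangle~\cite{CKW} and the G-concurrence~\cite{Gour05}, which for link $a$ equals $\C_a=d_a(\det X_a)^{1/d_a}$. A vector is \emph{$k$-uniform} if all its $k$-user marginals are proportional to the identity.

\begin{lemma}\label{lem:opt}
For every POVM and every positive input,
\begin{equation}\label{eq:bound}
\sum_ip_i\,\tau(\rho_i)\leq\tau_{\max}\prod_a\C_a .
\end{equation}
Equality holds if and only if the POVM has rank one and all its normalized vectors maximize $\tau$. These vectors are then 1-uniform.
\end{lemma}

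The lemma follows from known properties of polynomial measures~\cite{VDD,Gour05,Gour10}. We call a POVM \emph{optimal} if it attains Eq.~\eqref{eq:bound}.

For a 1-uniform vector $\ket E$, let $\mathfrak h(E)$ be the real space of tuples $(h_1,\dots,h_n)$ of traceless Hermitian local operators with $\sum_ah_a\ket E=0$. These tuples generate the continuous local symmetries of $\ket E$. We say that $\ket E$ has \emph{abelian symmetry} if they commute with each other.

This holds for the GHZ vector $\sum_j\ket{j\cdots j}$ with $n\geq3$, and hence for its LU orbit. Indeed, an off-diagonal entry of $h_a$ creates a basis vector that no other $h_b$ can cancel. It also holds for every 2-uniform unit vector, since then $\|\sum_ah_a\ket E\|^2=\sum_a\tr h_a^2/d_a$ and $\mathfrak h(E)=0$.

\begin{theorem}[Multipartite rigidity]\label{thm:multi}
Let a rank-one POVM contain a 1-uniform vector. Suppose that this vector has abelian symmetry, or that all links are qubits. Then the POVM is universally LU-deterministic if and only if it is a phase-orbit measurement.
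\end{theorem}

Appendix~\ref{app:multi} proves Lemma~\ref{lem:opt} and Theorem~\ref{thm:multi}. As an example, take the GHZ vector in its unbiased form $W(z)=e^{2\pi iz_1(z_2+\dots+z_n)/d}$, with $d\geq3$. For $n=2$, the vectors $W$ and $W^*$ can occur in the same universally LU-deterministic POVM. For $n\geq3$ they cannot.

Combining Lemma~\ref{lem:opt} with Theorems~\ref{thm:two} and~\ref{thm:multi} gives a classification among all POVMs.

\begin{corollary}\label{cor:opt}
(a) A POVM on two links of dimension $d$ is G-concurrence optimal and universally LU-deterministic if and only if it has rank one and satisfies Eq.~\eqref{eq:pc} with $W$ a complex Hadamard matrix.

(b) A POVM on $n$ qubit links is optimal for a polynomial measure $\tau$ and universally LU-deterministic if and only if it is a phase-orbit measurement with $\tau(\ket W/\sqrt N)=\tau_{\max}$.
\end{corollary}

In both cases each individual outcome attains the right-hand side of Eq.~\eqref{eq:bound}.

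\paragraph*{Qubit illustration.}
The 1-uniformity in Theorem~\ref{thm:multi} cannot be dropped. The three-qubit vector $W_{\theta,\varphi}(z)=e^{i(\theta z_1z_2+\varphi z_2z_3)}$ gives the output $\sum_t\sqrt{x_{2,t}}\ket{u_t}\ket t\ket{v_t}$, where $\ket{u_t}$ and $\ket{v_t}$ are unit vectors and
\begin{equation}
\braket{u_0|u_1}=x_{1,0}+x_{1,1}e^{i\theta}.
\end{equation}
Reversing the sign of $\theta$ preserves the modulus of this overlap. It can therefore be undone by a unitary of user 1 and a phase of user 2. Choosing at random between phase-orbit measurements built on $W_{\theta,\varphi}$ and on $W_{-\theta,\varphi}$ is thus universally LU-deterministic. For $\sin\theta\neq0$ this is not a phase-orbit measurement. The next section shows that noise removes all such exceptions.

\section{Noise robustness}

Dephasing in the Schmidt basis turns link $a$ into
\begin{equation}\label{eq:deph}
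\lambda_a\proj{\psi_a}+(1-\lambda_a)\sum_jx_{a,j}\proj{jj}.
\end{equation}
More generally, call a link state \emph{phase covariant} if it commutes with $D\otimes D^*$ for every diagonal unitary $D$. Dephasing, depolarizing noise and amplitude damping in the Schmidt basis all produce such states.

\begin{theorem}[Noisy links]\label{thm:noise}
Fix any $n$, any dimensions and any $\lambda_a\in(0,1)$. Consider a rank-one POVM such that each user is active in at least one outcome. The following are equivalent.

(i) For the links in Eq.~\eqref{eq:deph}, the outputs are LU-equivalent on a set of inputs $x$ of positive measure.

(ii) The POVM is a phase-orbit measurement.

(iii) The outputs are LU-equivalent for all phase-covariant links, with corrections that depend only on the outcome.
\end{theorem}

Reference~\cite{AKAZ} studied complex Hadamard measurements on two depolarized links $(1-r_a)\proj{\psi_a}+r_a\I/d^2$. It showed that determinism survives when no conjugation occurs in Eq.~\eqref{eq:pc}, and remarked that it can fail otherwise. In fact one input suffices to rule out every other case.

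\begin{proposition}\label{prop:white}
Let $0<r_1,r_2<1$, and let every $E_i$ be proportional to a complex Hadamard matrix. Suppose that the outputs for depolarized links are LU-equivalent at one positive input with nondegenerate $X_1$ and $X_2$. Then the POVM is a phase-orbit measurement.
\end{proposition}

Both results are proved in Appendix~\ref{app:noise}. There we also give an optimal, universally LU-deterministic basis for $d=4$ that they exclude.

\section{Entanglement distribution along network paths}

Consider a chain of links of dimension $d$. After each swap, the new link is returned to Schmidt form with non-increasing coefficients. By Corollary~\ref{cor:opt}(a), an optimal universally LU-deterministic node maps ordered spectra $x,y$ to
\begin{equation}\label{eq:star}
x\star_Hy=\operatorname{eig}^{\downarrow}\!\big(d\,X^{1/2}HYH^\dagger X^{1/2}\big).
\end{equation}
Here $X=\diag(x)$, $Y=\diag(y)$, and $H$ is a unitary with entries of modulus $d^{-1/2}$. For $d\leq3$ the result of a chain does not depend on the order of the swaps~\cite{Meng,AKAZ}. The known counterexamples in higher dimension concern the Fourier matrix. They leave room for another Hadamard matrix, or a combination of different ones, to restore this property. None does.

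\begin{theorem}[Order dependence]\label{thm:order}
Let $d\geq4$, and let $H,K,H',K'$ be any complex Hadamard unitaries. There are ordered spectra $x,y,z$ of full rank with
\begin{equation}\label{eq:nonassoc}
(x\star_Hy)\star_Kz\neq x\star_{H'}(y\star_{K'}z).
\end{equation}
\end{theorem}

Optimal deterministic swapping is therefore order independent if and only if $d\leq3$, even if the nodes may change their measurements with the order.

One may also ask whether the nodes need to wait for each other at all. In a \emph{simultaneous} protocol, each of $L$ nodes applies a fixed rank-one POVM to the original Schmidt-aligned links. Only the two end users apply corrections.

\begin{theorem}[Simultaneous swapping]\label{thm:simul}
A universally LU-deterministic simultaneous protocol with nonsingular coefficient matrices exists if and only if $L=1$, or $L=2$ and $d=2$. In these cases the output G-concurrence can equal the product of those of the links.
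\end{theorem}

The proofs are in Appendix~\ref{app:chain}.

\section{Discussion \& Outlook}

We found all outputs of universally LU-deterministic swapping, for arbitrary measurements and any number of links. We classified the rank-one measurements themselves for two links, for 1-uniform vectors of qubits or with abelian symmetry, and for dephased links in general. In practice these results single out one design: a diagonal phase gate followed by an unbiased product measurement. It needs only phase corrections, it tolerates all phase-covariant noise, and no other rank-one measurement that entangles all users stays deterministic under dephasing.

Some questions remain. For effects of higher rank, and for noiseless multipartite measurements outside Theorem~\ref{thm:multi}, Theorem~\ref{thm:normal} gives the possible effects and outputs but does not say which effects can be combined. The three-qubit example shows that the answer involves more than phases and a global conjugation. We have also not addressed the count of complex Hadamard classes raised in Ref.~\cite{AKAZ}.

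\onecolumngrid
\appendix

\section{The normal form}\label{app:normal}

We use two standard facts throughout. The orbits of a compact group acting linearly on a real vector space are separated by homogeneous invariant polynomials. A real-analytic function on a connected open set either vanishes identically or has a zero set of measure zero.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
(a) Suppose that at some input two outcomes $i,l$ of nonzero probability give inequivalent states. Choose an LU-invariant polynomial $f$, homogeneous of degree $m$, that separates them. Then
\[
f(AM_iA)\,p_l^m-f(AM_lA)\,p_i^m
\]
is continuous in $x$ and nonzero at that input, hence also at some positive input. On positive inputs it is analytic, and it vanishes wherever the measurement is LU-deterministic. Such inputs therefore have measure zero.

(b) At a positive input all $p_i$ are nonzero, and the invertible product operator $A$ does not change the ranks of the marginals. All outcomes thus have the same active set $S$, and $M_i=R_i\otimes\bigotimes_{a\notin S}\proj{v_{i,a}}$ with $R_i\geq0$. We may assume that $S$ is not empty. Treat the $x_{a,j}$ as independent variables and put
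\begin{equation}\label{eq:q}
q_i=\tr(X_SR_i)=\sum_z\braket{z|R_i|z}\prod_{a\in S}x_{a,z_a},
\qquad\text{so that}\qquad
p_i=q_i\prod_{a\notin S}\braket{v_{i,a}|X_a|v_{i,a}}.
\end{equation}
For $a\in S$, the marginal of $\rho_i$ on $a$ is $A_aTA_a/q_i$, where $T=\tr_{S\setminus a}[(\I_a\otimes X_{S\setminus a})R_i]$ does not depend on $x_a$. The second elementary symmetric function of its eigenvalues is $e_{i,a}/q_i^2$, with
\[
e_{i,a}=\sum_{j<k}x_{a,j}x_{a,k}\big(T_{jj}T_{kk}-|T_{jk}|^2\big).
\]
This real polynomial is nonzero because $a$ is active. It has degree at most one in each variable $x_{a,j}$ of user $a$. LU-determinism gives
\begin{equation}\label{eq:div}
e_{i,a}\,q_l^2=e_{l,a}\,q_i^2
\end{equation}
at all positive inputs. Both sides are homogeneous of degree four in each $x_b$ with $b\in S$, so Eq.~\eqref{eq:div} is an identity of polynomials.

Let $g$ be an irreducible factor of $q_i$. It involves some variable $x_{a,j}$ with $a\in S$. For this $a$, the square $g^2$ cannot divide $e_{i,a}$, which has degree at most one in $x_{a,j}$. Since $g^2$ divides the right-hand side of Eq.~\eqref{eq:div}, $g$ must divide $q_l$. The polynomial $q_i$ has degree at most one in every variable, so it has no repeated factor. Hence $q_i$ divides $q_l$. As the degrees agree, all $q_i$ are proportional.

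By Eq.~\eqref{eq:q}, $q_i$ now divides
\[
\sum_lp_l=\tr X=\prod_{a=1}^n\Big(\sum_jx_{a,j}\Big).
\]
Because $q_i$ is linear in $x_a$ for $a\in S$ and involves no other variables, $q_i=c_i\prod_{a\in S}\sum_jx_{a,j}$. Comparing coefficients gives $\braket{z|R_i|z}=c_i$ for all $z$, and we set $C_i=R_i/c_i$.

(c) We use the phase twirl that appears for pure states in Refs.~\cite{GourSanders,KK,AKAZ}. Let $Z_a=\sum_je^{2\pi ij/d_a}\proj j$ and $Z^m=\bigotimes_aZ_a^{m_a}$, with $0\leq m_a<d_a$. Averaging over $m$ removes all off-diagonal entries, so the $N$ operators $M_m=Z^mCZ^{-m}/N$ form a POVM. Outcome $m$ gives the state $Z^mACAZ^{-m}$.
\end{proof}

\section{Characterization for two links}\label{app:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Diagonal unitaries and complex conjugation do not change the singular values of $A_1WA_2$. Thus (iii) implies (i), and (i) clearly implies (ii). Assume (ii).

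\emph{Step 1: extension to all inputs.} On positive inputs, the marginal $\sigma_i$ of $\rho_i$ is analytic in $x$ and has constant rank. For $\phi(\zeta)=\zeta^\alpha$ or $\phi(\zeta)=\zeta\log\zeta$, we have locally
\[
\tr\phi(\sigma_i)=\frac1{2\pi i}\oint\phi(\zeta)\,\tr(\zeta-\sigma_i)^{-1}\,d\zeta ,
\]
with a fixed contour in the right half-plane around the nonzero eigenvalues. The entropies are therefore analytic, and so they agree at all positive inputs. By continuity they agree at every input, for the outcomes of nonzero probability.

\emph{Step 2: two rows.} Let $x_1$ be supported on two levels $j,k$. The nonzero submatrices formed by rows $j,k$ of the $E_i$ define a rank-one POVM on $\mathbb C^2\otimes\mathbb C^{d_2}$. Its outputs have Schmidt rank at most two, so the entropy determines their spectrum. This POVM is therefore universally LU-deterministic, and Theorem~\ref{thm:normal}(b) gives the following statement.
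\begin{quote}
$(*)$ If rows $j,k$ are linearly independent in one $E_i$, then in every $E_l$ they either both vanish or form an unbiased matrix of rank two.
\end{quote}
The same holds for columns.

\emph{Step 3: all $E_i$ are unbiased.} Let $E_i$ have rank at least two. Applying $(*)$ to two independent columns shows that no row of $E_i$ vanishes. Fix two independent rows. Every other row is independent of at least one of them, so $(*)$ shows that $E_i$ is unbiased. Any other $E_l$ has a nonzero row $j$. Choose $k$ such that rows $j,k$ of $E_i$ are independent. By $(*)$, $E_l$ has rank at least two, so it is unbiased as well.

\emph{Step 4: the phases.} This step adapts the planar Gram-matrix argument of Ref.~\cite{AKAZ}. Rescale two of the matrices to $W,W'$ with entries of modulus one. Use row and column phases to make their first rows and first columns equal to one.

Take $x_1$ uniform on two rows $j,k$ and $x_2$ uniform on two columns $m,m'$. The output for $W$ has concurrence $|u_m-u_{m'}|/2$, where $u_m=W_{km}/W_{jm}$, and likewise for $W'$. By Step 1, $|u_m-u_{m'}|=|u'_m-u'_{m'}|$ for all $m,m'$. The planar unit vectors $u_m$ and $u_m'$ thus have the same Gram matrix and are related by an orthogonal map of the plane. This map fixes $u_0=u_0'=1$, so $u'=u$ or $u'=u^*$.

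Taking $j=0$ shows that each row of $W'$ equals the corresponding row of $W$ or its conjugate. Suppose that a nonreal row $r$ is kept and a nonreal row $s$ is conjugated. The entrywise ratio of these rows in $W'$ is $rs$, and it must equal $r/s$ or $s/r$. This gives $s^2=1$ or $r^2=1$ entrywise, a contradiction. Hence $W'=W$ or $W'=W^*$, which is (iii).
\end{proof}

\section{Optimality and multipartite rigidity}\label{app:multi}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
For $M\geq0$, the convex roof $\tau(M)$ is the infimum of $\sum_k\tau(v_k)$ over the decompositions $M=\sum_k\proj{v_k}$. Each $A_a$ is $(\det A_a)^{1/d_a}$ times an element of $\mathrm{SL}(d_a,\mathbb C)$. Therefore
\[
\sum_ip_i\tau(\rho_i)=\sum_i\tau(AM_iA)=\frac{\prod_a\C_a}{N}\sum_i\tau(M_i).
\]
The bound follows from $\tau(M_i)\leq\tau_{\max}\tr M_i$ and $\sum_i\tr M_i=N$.

If $M_i$ has rank at least two, the homogeneous polynomial $f$ vanishes on some unit vector $v$ in its range. Then $M_i-t\proj v\geq0$ for some $t>0$, and $\tau(M_i)\leq\tau_{\max}(\tr M_i-t)$. This proves the equality condition.

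Let $E$ be a unit vector maximizing $\tau$, with marginal $\sigma$ on user $a$. For traceless Hermitian $h_a$ we have $\tau(e^{th_a}E)=\tau_{\max}>0$, which requires $\|e^{th_a}E\|\geq1$ for all real $t$. Differentiating at $t=0$ gives $\tr(\sigma h_a)=0$. Hence $\sigma\propto\I$.
\end{proof}

In the setting of Theorem~\ref{thm:multi}, universal LU-determinism makes all users active and all vectors unbiased, by Theorem~\ref{thm:normal}(b). It thus suffices to prove the following lemma.

\begin{lemma}
Let $E,E'$ be unbiased unit vectors such that $AE$ and $AE'$ are LU-equivalent at every positive input. Let $E$ be 1-uniform, and suppose that it has abelian symmetry or that all $d_a=2$. Then $E'=(\bigotimes_aD_a)E$ with diagonal unitaries $D_a$.
\end{lemma}

\begin{proof}
\emph{Step 1: polar decomposition.} This step is the convexity argument of Kempf and Ness~\cite{KN,GW}. For a positive input, choose local unitaries with $(\bigotimes_aU_a)AE=AE'$, and put $g_a=A_a^{-1}U_aA_a$. Then
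\[
\Big(\bigotimes_ag_a\Big)E=E',\qquad g_a^\dagger X_ag_a=X_a,\qquad|\det g_a|=1 .
\]
Write $g_a=k_ae^{h_a}$, with $k_a$ unitary and $h_a$ Hermitian and traceless, and let $h=\sum_ah_a$. We have $\braket{E|e^{2h}|E}=\|E'\|^2=1$, and 1-uniformity gives $\braket{E|h|E}=0$. Since $e^{2t}>1+2t$ for $t\neq0$, it follows that $hE=0$. Hence
\begin{equation}\label{eq:polar}
(h_a)_a\in\mathfrak h(E),\qquad\Big(\bigotimes_ak_a\Big)E=E',\qquad k_a^\dagger X_ak_a=e^{-h_a}X_ae^{-h_a}.
\end{equation}
We show that all $h_a$ vanish for almost every input. At such an input with nondegenerate spectra, $k_a$ commutes with $X_a$ and is therefore diagonal, which proves the lemma.

\emph{Step 2: commuting generators.} Let $P$ be a set of users with two properties. First, for $a\in P$ the $a$-components of the elements of $\mathfrak h(E)$ commute. Second, $\mathfrak h(E)$ is closed under setting the components outside $P$ to zero. We claim that $h_a=0$ for all $a\in P$ at almost every input. For abelian symmetry we can take $P$ to be the set of all users, so the claim settles that case.

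The tuples of local unitaries that fix $E$ up to a phase form a compact Lie group. Its Lie algebra is spanned by $i\mathfrak h(E)$ and the imaginary local scalars, and it has finitely many components. There are thus finitely many tuples $k^{(s)}$, independent of $x$, such that every $k$ in Eq.~\eqref{eq:polar} equals some $k^{(s)}\kappa$ with $\kappa$ in the identity component.

For $a\in P$, let $\Pi_{a,w}$ be the joint spectral projectors of the $a$-components of $\mathfrak h(E)$. They commute with $\kappa_a$, and $h_a$ is a real linear combination of them. Taking the trace of the last identity in Eq.~\eqref{eq:polar} against $\Pi_{a,w}$ gives
\[
h_a=h_a^{(s)}(x_a):=\frac12\sum_w\log\frac{\tr(\Pi_{a,w}X_a)}{\tr\big(\Pi_{a,w}k_a^{(s)\dagger}X_ak_a^{(s)}\big)}\;\Pi_{a,w}.
\]
This function is analytic, depends only on $x_a$, and vanishes when $x_a$ is uniform.

Fix $s$. The condition $\sum_{a\in P}h^{(s)}_a(x_a)E=0$ is analytic, so it holds either on a null set or at all positive inputs. In the first case the index $s$ occurs only on a null set. In the second case, take all spectra except $x_a$ uniform. This gives $h_a^{(s)}(x_a)E=0$. The marginal of $E$ on $a$ is invertible, so $h_a^{(s)}$ vanishes identically. The claim follows.

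\emph{Step 3: qubits.} Suppose first that $E=\beta\otimes\chi$, with $\beta$ a maximally entangled state of two users. By Eq.~\eqref{eq:polar}, $E'=\beta'\otimes\chi'$ in the same way. All four factors are unbiased. The matrices $\beta,\beta'$ are proportional to $2\times2$ complex Hadamard matrices, so they differ by row and column phases. The pair $\chi,\chi'$ satisfies the hypotheses of the lemma. By induction we may therefore assume that $E$ has no such factor.

We next decompose the symmetry algebra into blocks, as in Ref.~\cite{WL}. The algebra $i\mathfrak h(E)\subseteq\mathfrak{su}(2)^n$ is the direct sum of its centre and of simple ideals. A simple ideal projects to each copy of $\mathfrak{su}(2)$ either trivially or isomorphically. Let $B$ be the set of users of the second kind. Every element that commutes with the ideal vanishes on $B$. Hence different ideals have disjoint sets $B$, and the centre is supported on the remaining users. These remaining users form a set $P$ as in Step 2.

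It remains to treat one block $B$. All automorphisms of $\mathfrak{su}(2)$ are inner. Thus $h_a=V_a(\vec m\cdot\vec\sigma)V_a^\dagger$ for $a\in B$, with fixed unitaries $V_a$ and a common vector $\vec m\in\mathbb R^3$. In the rotated bases $E$ has total spin zero on $B$, so $|B|$ is even. The value $|B|=2$ would give a maximally entangled factor, so $|B|\geq4$.

Write $V_a^\dagger X_aV_a=(\I+t_a\vec n_a\cdot\vec\sigma)/2$, where $t_a=x_{a,0}-x_{a,1}$ and the unit vectors $\vec n_a$ are fixed. If $\vec m\neq0$, the trace of the last identity in Eq.~\eqref{eq:polar} reads
\[
1=\cosh2|\vec m|-t_a\frac{\vec n_a\cdot\vec m}{|\vec m|}\sinh2|\vec m|,
\qquad\text{that is,}\qquad
\frac1{t_a}=\frac{\vec n_a\cdot\vec m}{|\vec m|\tanh|\vec m|}\quad(a\in B).
\]
The vector $(1/t_a)_{a\in B}$ then lies in a fixed subspace of $\mathbb R^{|B|}$ of dimension at most three. This happens only on a null set of inputs.
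\end{proof}

\section{Noise robustness}\label{app:noise}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Assume (ii), and let $\omega$ be a product of phase-covariant links, with the users in the first tensor factor. Put $D=\bigotimes_aD_{i,a}$ and $M=\proj W$. Covariance gives $(\I\otimes D)\omega(\I\otimes D^\dagger)=(D\otimes\I)\omega(D^\dagger\otimes\I)$. The unnormalized output is therefore
\[
c_i^2\tr_{\rm node}\big[(\I\otimes D^\dagger M^TD)\,\omega\big]=c_i^2\,D\,\tr_{\rm node}\big[(\I\otimes M^T)\,\omega\big]D^\dagger .
\]
This proves (iii), which contains (i) as a special case. Now assume (i).

\emph{Step 1: moving the noise into the measurement.} Let $\Lambda_a$ be the channel that multiplies the off-diagonal entries of system $a$ by $\lambda_a$, and let $\Lambda=\bigotimes_a\Lambda_a$. The noisy outputs are given by Eq.~\eqref{eq:out} for the POVM $\{\Lambda(M_i)\}$. Since $\Lambda_a(\sigma)\geq\lambda_a\sigma$ for $\sigma\geq0$, every user is still active in some outcome. By Theorem~\ref{thm:normal}, the noisy outputs are LU-equivalent at all inputs, and each $\Lambda(M_i)$ has constant diagonal. The map $\Lambda$ preserves the diagonal, so every $E_i$ is unbiased.

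\emph{Step 2: an invariant that detects conjugation.} Rescale one vector to amplitudes $W(z)$ of modulus one. Choose two users, with dephasing parameters $\lambda$ and $\mu$. For each of them choose two levels, relabelled $0$ and $1$, with Schmidt amplitudes proportional to $(1,\epsilon)$. Support every other link on a single level. Let $w=W_{00}W_{11}/(W_{01}W_{10})$ be the cross ratio of the four selected amplitudes. Up to local phases, the two users share the state
\[
\rho_{jk,j'k'}=\frac{\epsilon^{j+k+j'+k'}}{(1+\epsilon^2)^2}\,G_{jk,j'k'},\qquad
G_{jk,j'k'}=w^{jk-j'k'}\lambda^{|j-j'|}\mu^{|k-k'|}.
\]
Its first marginal is proportional to
\[
\begin{pmatrix}1+\epsilon^2&\epsilon\lambda(1+\epsilon^2w^*)\\ \epsilon\lambda(1+\epsilon^2w)&\epsilon^2(1+\epsilon^2)\end{pmatrix}.
\]
For small $\epsilon>0$ the two eigenvalues are positive and distinct. The eigenvectors, in decreasing order of eigenvalue, are $(1,\epsilon\lambda)$ and $(-\epsilon\lambda,1)$, with each component correct up to a factor $1+O(\epsilon^2)$. The second marginal has the same form, with $\mu$ in place of $\lambda$. In the product of these eigenbases the state has entries
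\[
\tilde\rho_{jk,j'k'}=\epsilon^{j+k+j'+k'}\big[(TGT^\dagger)_{jk,j'k'}+O(\epsilon^2)\big],\qquad
T=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}\otimes\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]
The number $J=\tilde\rho_{11,10}\,\tilde\rho_{11,01}\,\tilde\rho_{00,11}$ does not depend on the phases of the eigenvectors, so it is an LU invariant.

Row $11$ of $TG$ has the entries $\lambda\mu(w-1)$, $\mu(w-1)$ and $\lambda(w-1)$ in the columns $00$, $10$ and $01$. Hence
\[
(TGT^\dagger)_{11,00}=\lambda\mu(w-1),\quad
(TGT^\dagger)_{11,10}=\mu(1-\lambda^2)(w-1),\quad
(TGT^\dagger)_{11,01}=\lambda(1-\mu^2)(w-1),
\]
and
\[
\lim_{\epsilon\to0}\epsilon^{-8}J=\lambda^2\mu^2(1-\lambda^2)(1-\mu^2)\,|w-1|^2(w-1).
\]
The prefactor is nonzero and $\zeta\mapsto|\zeta|^2\zeta$ is injective. The LU classes of the outputs therefore determine $w$.

\emph{Step 3.} By Steps 1 and 2, any two rescaled vectors $W,W'$ have the same cross ratios. Put $r(z)=W'(z)/W(z)$. The factor by which $r$ changes when one coordinate $z_a$ is changed is unaffected by changing any other coordinate. Thus $r(z)=\prod_ar_a(z_a)$ with $|r_a|=1$, which is (ii).
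\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:white}]
All $2\times2$ complex Hadamard matrices differ by row and column phases, so let $d\geq3$. Let $\eta_i$ be the projector onto the noiseless output. Expanding the two links, as in Ref.~\cite{AKAZ}, gives the noisy output $(1-r_1)(1-r_2)\eta_i+Q$, where
\[
Q=\frac{(1-r_1)r_2}{d}X_1\otimes\I+\frac{r_1(1-r_2)}{d}\I\otimes X_2+\frac{r_1r_2}{d^2}\I .
\]
If $U=U_1\otimes U_2$ maps output $i$ to output $l$, then
\[
(1-r_1)(1-r_2)\,(U\eta_iU^\dagger-\eta_l)=Q-UQU^\dagger .
\]
The left-hand side has rank at most two. The right-hand side is a sum of two local Hermitian operators, so its eigenvalues have the form $\alpha_j+\beta_k$. If these are not all zero, then at least $d$ of them are nonzero. This is clear if the $\beta_k$ are all equal, and otherwise each $j$ contributes at least one.

Since $d\geq3$, both sides vanish. The partial traces of $UQU^\dagger=Q$ show that $U_a$ commutes with $X_a$, so $U_a$ is diagonal. As $A$ is invertible, $U\eta_iU^\dagger=\eta_l$ then gives $\ket{E_l}\propto U\ket{E_i}$.
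\end{proof}

\paragraph*{An optimal basis that is not robust.} Let $d=4$, and label rows and columns by $j,k\in\{0,1\}^2$. The matrix
\[
W_\theta(j,k)=(-1)^{j_1k_1+j_2k_2}e^{i\theta j_1k_2}
\]
has orthogonal rows, as one sees by summing over $k_1$ first, and $W_\theta^*=W_{-\theta}$. For $m,m'\in\{0,1\}^2$, define
\[
E_{mm'}(j,k)=\tfrac14(-1)^{m\cdot j+m'\cdot k}\,W_{(-1)^{m_2}\theta}(j,k).
\]
Matrices with equal $m_2$ are orthonormal by the orthogonality of characters. Matrices with different $m_2$ are orthogonal because the sum over $j_2$ vanishes. This basis is optimal and universally LU-deterministic by Corollary~\ref{cor:opt}(a). The cross ratio of rows $00,10$ and columns $00,01$ takes both values $e^{\pm i\theta}$. For $\sin\theta\neq0$ the basis is thus not a phase-orbit measurement.

\section{Entanglement distribution along a network path}\label{app:chain}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
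Suppose that the two sides of Eq.~\eqref{eq:nonassoc} agree for all ordered spectra of full rank. By continuity they agree for all ordered spectra. We show that $d\leq3$.

\emph{Step 1: a multiplicative function.} For a complex Hadamard unitary $H$, put
\[
u^H_m=d\,H_{0m}H_{1m}^*,\qquad f_H(y)=1-|u^H\cdot y|^2,\qquad\text{where }u\cdot y=\sum_mu_my_m .
\]
The numbers $u_m^H$ have modulus one and sum to zero. If $x$ has at most two nonzero entries, the matrix in Eq.~\eqref{eq:star} is supported on its leading $2\times2$ block, whose determinant is $x_0x_1f_H(y)$. So $x\star_Hy$ again has at most two nonzero entries, and the product of its first two entries is $x_0x_1f_H(y)$.

Applying this to both sides with $x=(\frac12,\frac12,0,\dots,0)$ gives $f_{H'}(y\star_{K'}z)=f_H(y)f_K(z)$. For uniform $z$ this reads $f_{H'}(y)=f_H(y)$. Hence
\begin{equation}\label{eq:mult}
f_H(y\star_{K'}z)=f_H(y)\,f_K(z)
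\end{equation}
for all ordered $y,z$. From now on we write $u=u^H$.

\emph{Step 2: nearly maximally entangled links.} Let $\beta\in\mathbb R^d$ be strictly decreasing with zero sum, and let $\gamma=(d-1,-1,\dots,-1)$. For $t>0$ and small $\epsilon>0$, take $y_m=(1+\epsilon\beta_m)/d$ and $z_m=(1+\epsilon t\gamma_m)/d$. The matrix
\[
\Gamma=K'\diag(\gamma)K'^\dagger=d\,K'\proj0K'^\dagger-\I
\]
has zero diagonal and off-diagonal entries of modulus one. Let $\nu(t)$ be the ordered spectrum of $\diag(\beta)+t\Gamma$. By Weyl's perturbation inequality,
\[
(y\star_{K'}z)_m=\frac{1+\epsilon\,\nu_m(t)}{d}+O(\epsilon^2).
\]
Since $\sum_mu_m=0$ and $|u^K\cdot\gamma|=d$, the terms of order $\epsilon^2$ in Eq.~\eqref{eq:mult} give
\begin{equation}\label{eq:add}
|u\cdot\nu(t)|^2=|u\cdot\beta|^2+t^2d^2 .
\end{equation}

\emph{Step 3: absence of poles.} Nondegenerate perturbation theory gives $\nu_k(t)=\beta_k+t^2\sum_{l\neq k}(\beta_k-\beta_l)^{-1}+O(t^3)$. The terms of order $t^2$ in Eq.~\eqref{eq:add} therefore yield
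\[
2\sum_{k<l}\frac{\ell_{kl}(\beta)}{\beta_k-\beta_l}=d^2,\qquad
\ell_{kl}(\beta)=\sum_m\beta_m\re\big[u_m^*(u_k-u_l)\big].
\]
The left-hand side is unchanged when a constant is added to all $\beta_m$. The identity thus holds on an open subset of $\mathbb R^d$, and so it is an identity of rational functions. There can be no pole along $\beta_k=\beta_l$, so $\ell_{kl}$ vanishes on that hyperplane. In particular,
\[
\re(u_m^*u_k)=\re(u_m^*u_l)\qquad\text{whenever }m,k,l\text{ are distinct.}
\]
Because $\sum_{k\neq m}\re(u_m^*u_k)=-1$, each of these numbers equals $-1/(d-1)$. The $u_m$ thus have the Gram matrix of a regular simplex, which has rank $d-1$. They are vectors in the plane, so $d\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simul}]
Let the links have Schmidt amplitudes $a_0,\dots,a_L\in\mathbb R^d$, and put $A_t=\diag(a_t)$. A string of outcomes gives the unnormalized output $G=A_0E^{(1)}A_1\cdots E^{(L)}A_L$, with probability $p=\tr G^\dagger G$.

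Assume universal LU-determinism. As in Ref.~\cite{AKAZ}, at positive inputs $|\det G|^{2/d}/p$ is the same for all strings. Hence $p$ is proportional to $\prod_t|\det E^{(t)}|^{2/d}$, and normalization makes it independent of the input. Fix a string, with probability $c>0$. By homogeneity, $\tr G^\dagger G=c\prod_t\|a_t\|^2$ is a polynomial identity in the real vectors $a_t$. Taking $a_0=a_L=(1,0,\dots,0)$ gives
\begin{equation}\label{eq:norm}
|F|^2=c\prod_{t=1}^{L-1}\|a_t\|^2,\qquad F=\big(E^{(1)}A_1\cdots A_{L-1}E^{(L)}\big)_{00}.
\end{equation}
If $L\geq2$, fix unit vectors $a_2,\dots,a_{L-1}$. Then $a_1\mapsto F$ is an injective real-linear map from $\mathbb R^d$ to $\mathbb C$, so $d=2$.

Let $d=2$ and $L\geq3$, and fix unit vectors $a_3,\dots,a_{L-1}$. Then $F=a_1^TQa_2$, where $Q$ is $E^{(2)}$ multiplied on both sides by diagonal matrices. By Eq.~\eqref{eq:norm}, every entry of $Q$ has modulus $\sqrt c$. The diagonal factors are therefore invertible, and $Q$ is nonsingular. Divide $Q$ by $Q_{00}$. Comparing coefficients in Eq.~\eqref{eq:norm} gives
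\[
\re Q_{01}=\re Q_{10}=0,\qquad\re\big(Q_{11}+Q_{01}Q_{10}^*\big)=0 .
\]
Thus $Q_{01},Q_{10}\in\{\pm i\}$ and $\re Q_{11}=Q_{01}Q_{10}=\pm1$. As $|Q_{11}|=1$, we obtain $Q_{11}=Q_{01}Q_{10}$. Hence $\det Q=0$, a contradiction.

For existence, the case $L=1$ is the Fourier measurement~\cite{Gour05,Meng}. For $L=d=2$, let $F_2$ be the qubit Fourier unitary and $Z=\diag(1,-1)$. Use the two orthonormal bases
\[
E^{(1)}_{mn}=\tfrac1{\sqrt2}Z^mF_2Z^n,\qquad
E^{(2)}_{mn}=\tfrac1{\sqrt2}\diag(1,i)\,Z^mF_2Z^n,\qquad m,n\in\{0,1\}.
\]
For every pair of outcomes, each entry of $E^{(1)}A_1E^{(2)}$ has the form $(\pm a_{1,0}\pm ia_{1,1})/4$ and so has modulus $1/4$. All sixteen strings thus have probability $1/16$. Their concurrence is $2|\det G|/p=\C_0\C_1\C_2$, and the concurrence fixes the LU class of a pure two-qubit state.
\end{proof}

\end{document}
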